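\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\cE}{\mathcal{E}_s}
\newcommand{\sing}{{\rm sing}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of partial regularity]{A short proof of partial regularity\\ for fractional harmonic maps into spheres}
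\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Millot, Pegon, and Schikorra on the smoothness and the singular set of stationary or minimizing $s$-harmonic maps into spheres, for all $s\in(0,1)$ and all dimensions. Compensated compactness is replaced by Hardy's inequality on an interval. For stationary maps, the compactness theory behind the dimension bounds is replaced by a single inner variation. For minimizers, two explicit competitors complete the argument.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fractional harmonic maps first appeared in the work of F.~Da Lio and T.~Rivi\`ere \cite{DLR1,DLR2}, who showed that $1/2$-harmonic maps on the real line are smooth. As for classical harmonic maps, the nonlinearity in the equation is merely integrable, and regularity comes from a cancellation. In \cite{DLR1,DLR2} this cancellation is expressed by commutator estimates. K.~Mazowiecka and A.~Schikorra \cite{MazS} later recast it as a fractional div-curl lemma, parallel to F.~H\'elein's treatment of harmonic maps into spheres \cite{Hel}. In higher dimensions, V.~Millot and Y.~Sire \cite{MS} obtained partial regularity for $s=1/2$ from the theory of harmonic maps with free boundary. The whole range $s\in(0,1)$ was then settled for spheres by V.~Millot, M.~Pegon, and A.~Schikorra \cite{MPS}. The aim of this article is to give a much shorter and more elementary proof of their three main theorems, which we now recall.

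Let $s\in(0,1)$, $d\geq2$, and let $\Omega\subset\R^n$ be a bounded open set. We write $\widehat H^s(\Omega;\Sp)$ for the set of measurable maps $u:\R^n\to\Sp$ whose energy
$$\cE(u,\Omega):=\frac{\gamma_{n,s}}{4}\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,\de x\de y$$
is finite. Here $\gamma_{n,s}>0$ is the constant in the singular integral defining $(-\Delta)^s$. Such a map is called
\begin{itemize}
\item {\sl weakly $s$-harmonic} in $\Omega$ if $\frac{\de}{\de t}\big|_{t=0}\,\cE\big(\frac{u+t\varphi}{|u+t\varphi|},\Omega\big)=0$ for all $\varphi\in\mathscr{D}(\Omega;\R^d)$;
\item {\sl stationary} in $\Omega$ if $\frac{\de}{\de t}\big|_{t=0}\,\cE(u\circ\phi_t,\Omega)=0$ whenever $\phi_t$ is the flow of a vector field in $C^1_c(\Omega;\R^n)$;
\item {\sl minimizing} in $\Omega$ if $\cE(u,\Omega)\leq\cE(v,\Omega)$ for all $v\in\widehat H^s(\Omega;\Sp)$ agreeing with $u$ outside a compact subset of $\Omega$.
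\end{itemize}
The last property implies the first two. We denote by $\sing(u)$ the set of points of $\Omega$ having no neighborhood in which $u$ is continuous.

\begin{theorem}\label{main1}
Let $n=1$ and $s\in[1/2,1)$. Every weakly $s$-harmonic map $u\in\widehat H^s(\Omega;\Sp)$ is of class $C^\infty$ in $\Omega$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n>2s$, and let $u\in\widehat H^s(\Omega;\Sp)$ be weakly $s$-harmonic and stationary in $\Omega$. Then $u$ is of class $C^\infty$ in $\Omega\setminus\sing(u)$. Moreover:
\begin{enumerate}
\item if $s>1/2$, then $\dim_{\mathcal H}\sing(u)\leq n-2$, and $\sing(u)$ is locally finite in $\Omega$ when $n=2$;
\item if $s=1/2$, then $\mathcal{H}^{n-1}(\sing(u))=0$;
\item if $s<1/2$, then $\dim_{\mathcal H}\sing(u)\leq n-1$, and $\sing(u)$ is locally finite in $\Omega$ when $n=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
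Let $n>2s$, and let $u\in\widehat H^s(\Omega;\Sp)$ be minimizing in $\Omega$. Then $u$ is of class $C^\infty$ in $\Omega\setminus\sing(u)$. The set $\sing(u)$ is empty if $n=1$, locally finite in $\Omega$ if $n=2$, and of Hausdorff dimension at most $n-2$ if $n\geq3$.
\end{theorem}

Let us first review the existing proofs. In \cite{MPS}, H\"older continuity at small energy is obtained by a blow-up argument modeled on that of L.C.~Evans \cite{Ev}. It uses the fractional div-curl lemma, the John--Nirenberg inequality, and an embedding between Triebel--Lizorkin--Morrey spaces. A second argument gives Lipschitz continuity, and a third one smoothness. The dimension bounds rest on the strong compactness of blow-ups, derived from Marstrand's theorem as in \cite{MSW}. For minimizers they also require the compactness of minimizing $1/2$-harmonic maps and the one-dimensional regularity theorem of V.~Millot, Y.~Sire, and H.~Yu \cite{MSY}.

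Two other approaches to small energy regularity have appeared since. K.~Kim, S.~Nowak, and Y.~Sire \cite{KNS} treat general kernels without any extension, using a div-curl lemma with right-hand side and interpolation with BMO. H.~Du, T.~Huang, A.~Schikorra, and C.~Wang \cite{DHSW} treat a heat flow by working with the Caffarelli--Silvestre extension $U$. Their article is the closest to ours, since it separates the current $U\wedge\nabla U$ from the function $1-|U|^2$, as we do. Its main term is then estimated by a weighted Hodge decomposition and Hardy--BMO duality, and a blow-up follows. Neither article aims at the integer dimension bounds above. The uniform estimates of \cite{BC} and the quantitative stratification of \cite{HXZ1,HXZ2} build on the results of \cite{MPS}.
\vskip3pt

The proof given here uses none of these nonlinear or harmonic-analytic results. Apart from textbook material, it relies on two linear facts: the extension theorem of L.~Caffarelli and L.~Silvestre, and interior Schauder regularity for $(-\Delta)^s$. It has three ingredients.

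{\sl (1) The current is almost a gradient.} Let $z>0$ be the extension variable. At small energy, $1-|U|^2$ and $z|\nabla U|$ are bounded by a small $\eps$. We integrate $U\wedge\partial_zU$ along vertical lines to get a function $\vartheta$. The difference $F=U\wedge\nabla U-\nabla\vartheta$ satisfies $z|\partial_zF|\leq2\eps|\nabla U|$, so Hardy's inequality makes it small in the energy norm. Since the weighted current is divergence free, it is then close to the gradient of a solution of a linear Neumann problem. Energy decay follows directly.

{\sl (2) The first H\"older exponent already exceeds $s$.} Above this threshold the nonlinearity is a bounded trilinear expression commuting with translations. This gives smoothness in a few lines, with no Lipschitz step and no distinction between values of $s$.

{\sl (3) Too many symmetries force small energy.} One inner variation shows that the energy is controlled by the radial derivative together with any $k>n-2s$ independent tangential derivatives. A covering argument then yields the integer bounds in Theorem \ref{main2}. For minimizers with $s\leq1/2$, we reach $k=n-1$ by explicit comparison.

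\begin{remark}
Several of the tools we combine are well known. The conservation law goes back to \cite{Sha,Hel}; for free boundary versions see \cite{MRS,DHSW}. That small energy keeps $U$ near the sphere is an observation of C.~Scheven \cite{Sch} for $s=1/2$. Hardy spaces were avoided for classical harmonic maps, by means of $L^p$ theory, in \cite{CWY}. Our function $\vartheta$ comes from the usual proof of the Poincar\'e lemma (the axial gauge), and recalls the lifting of circle-valued maps through an extension \cite{BBM}. Extensions are used to exhibit cancellations in \cite{LS}, and Hardy's inequality is paired with an interior gradient bound in the uniqueness theorem of L.~Wang \cite{Wa}. The vector field in (3) is of the kind used in \cite{All,Sim}. The covering argument is a simple case of the cone splitting in \cite{CN,NV}. The competitor for $s=1/2$ is a variant of F.H.~Lin's way of excluding energy concentration for minimizers \cite{Lin}. For $s<1/2$, the cut-and-paste argument and the non-minimality of jumps on the line are due to \cite{MSY}, and the reduction to one variable follows \cite{MPS}; we include short proofs. To our knowledge, what is new is the use of (1) in place of compensated compactness, and of (3) in place of strong compactness.
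\end{remark}

\subsection*{Notation}
We set $a:=1-2s\in(-1,1)$ and write $\bx=(x,z)$ for points of $\R^{n+1}_+=\R^n\times(0,\infty)$. A point $x\in\R^n$ is identified with $(x,0)$. We denote by $D_r(x)$ the open ball of $\R^n$, by $B_r^+(x)$ the open half ball of $\R^{n+1}_+$, and by $Q_r(x):=D_r(x)\times(0,r)$ the cylinder. The center is omitted when it is the origin. For $G\subset\R^{n+1}_+$ we put
$$\bE(W,G):=\int_Gz^a|\nabla W|^2\,\de\bx\,,$$
and $H^1_a(G)$ is the Sobolev space with weight $z^a$. As $|z|^a$ is a Muckenhoupt weight, the usual density and truncation properties hold in this space (see e.g. \cite{FKS}). The trace on $\{z=0\}$ is the limit along almost every vertical line. For $p,q\in\R^d$ we set $p\wedge q:=(p^iq^j-p^jq^i)_{i<j}$, so that
\begin{equation}\label{lagrange}
|p|^2|q|^2=|p\wedge q|^2+(p\cdot q)^2\,.
\end{equation}
Unless otherwise stated, constants $C$ depend only on $n$, $s$, and $d$.

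%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension, conservation law, and inner variations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we transfer the three variational properties of $u$ to its extension. Except for inequality \eqref{key}, the material is standard (compare \cite{MS,MSW,MPS}), and we prove it to keep the article self-contained.

\subsection{The extension}
Let $P_z(x):=\sigma_{n,s}z^{2s}(|x|^2+z^2)^{-\frac{n+2s}{2}}$, normalized by $\int_{\R^n}P_z\,\de x=1$. The extension of a bounded map $f$ is $f^{\rm e}(x,z):=P_z*f(x)$. We use the pairing
$$\big\langle(-\Delta)^sf,\varphi\big\rangle:=\frac{\gamma_{n,s}}{2}\iint_{\R^n\times\R^n}\frac{(f(x)-f(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,\de x\de y\,.$$
We take the following from \cite{CS}. The map $f^{\rm e}$ solves ${\rm div}(z^a\nabla f^{\rm e})=0$ in $\R^{n+1}_+$, and tends to $f$ a.e. as $z\downarrow0$. There is a constant $\boldsymbol{\delta}_s>0$ such that, for $f\in\mathscr{D}(\R^n)$ and $\Phi\in H^1_a(\R^{n+1}_+)$ with trace $\varphi$,
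\begin{equation}\label{CSfacts}
\cE(\varphi,\R^n)\leq\frac{\boldsymbol{\delta}_s}{2}\bE(\Phi,\R^{n+1}_+)\,,\qquad
\boldsymbol{\delta}_s\int_{\R^{n+1}_+}z^a\nabla f^{\rm e}\cdot\nabla\Phi\,\de\bx=\big\langle(-\Delta)^sf,\varphi\big\rangle\,.
\end{equation}

From now on $u\in\widehat H^s(\Omega;\Sp)$ and $U:=u^{\rm e}$, so that $|U|\leq1$. The gradient of the kernel in $(x,z)$ has zero integral in $x$ and is bounded by $CP_z/z$. Hence
\begin{equation}\label{gradpoisson}
z|\nabla U(x,z)|\leq C\,P_z*|u-c|(x)\qquad\text{for every }c\in\R^d\,.
\end{equation}
On the ball of radius $z/2$ about $(x,z)$, the rescaled equation is uniformly elliptic with smooth coefficients. The interior gradient estimate thus gives
\begin{equation}\label{gradint}
z^2|\nabla U(x,z)|^2\leq Cz^{2s-n}\,\bE\big(U,Q_{2z}(x)\big)\,.
\end{equation}
We call {\sl test map} any $\Phi\in H^1_a(\R^{n+1}_+;\R^d)$ vanishing outside a compact subset of $\Omega\times[0,\infty)$.

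\begin{lemma}\label{lemext}
For every open set $\omega\subset\Omega$,
\begin{equation}\label{extbound}
\bE\big(U,\omega\times(0,\infty)\big)\leq C\cE(u,\omega)\,.
\end{equation}
If $\Phi$ is a test map with trace $\varphi$, and $G:=\Omega\times(0,\infty)$, then
\begin{gather}
\label{DtN}\boldsymbol{\delta}_s\int_Gz^a\nabla U\cdot\nabla\Phi\,\de\bx=\big\langle(-\Delta)^su,\varphi\big\rangle\,,\\
\label{compare}\frac{\boldsymbol{\delta}_s}{2}\big(\bE(U+\Phi,G)-\bE(U,G)\big)\geq\cE(u+\varphi,\Omega)-\cE(u,\Omega)\,.
\end{gather}
\end{lemma}

\begin{proof}
The integral $\int P_z(h)(1+|h|/z)^s\,\de h$ is finite and independent of $z$. By \eqref{gradpoisson} with $c=u(x)$ and the Cauchy--Schwarz inequality,
$$z^a|\nabla U(x,z)|^2\leq C\int_{\R^n}\frac{z^{-1-2s}P_z(h)}{(1+|h|/z)^s}\,|u(x+h)-u(x)|^2\,\de h\,.$$
The integral of the fraction over $z\in(0,\infty)$ converges, and equals $C|h|^{-n-2s}$ by scaling. This proves \eqref{extbound}, in fact for every bounded $u$.

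Next choose $\omega\Subset\Omega$ such that $\Phi$ is supported in $\omega\times[0,\infty)$. Both sides of \eqref{DtN} are linear in $u$ and continuous for the seminorm $\cE(\cdot,\omega)^{1/2}$. By \eqref{CSfacts}, it suffices to approximate $u$ in this seminorm by maps in $\mathscr{D}(\R^n;\R^d)$. Take $\zeta\in\mathscr{D}(\Omega)$ equal to $1$ near $\overline\omega$. The part $\zeta u$ lies in $H^s(\R^n)$, where $\mathscr{D}(\R^n)$ is dense. The part $(1-\zeta)u$ is an a.e. limit of uniformly bounded maps in $\mathscr{D}(\R^n;\R^d)$ vanishing in a fixed neighborhood of $\overline\omega$, and dominated convergence applies. Finally, \eqref{compare} follows by expanding both sides and using \eqref{DtN} and the inequality in \eqref{CSfacts}.
\end{proof}

\subsection{The conservation law}
Assume that $u$ is weakly $s$-harmonic. Computing the derivative in the definition gives $\langle(-\Delta)^su,\varphi-(u\cdot\varphi)u\rangle=0$. Since $(u(x)-u(y))\cdot u(x)=\frac12|u(x)-u(y)|^2$, this reads
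\begin{equation}\label{EL}
(-\Delta)^su=|\de_su|^2u\ \text{ in }\mathscr{D}'(\Omega)\,,\qquad|\de_su|^2(x):=\frac{\gamma_{n,s}}{2}\int_{\R^n}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,\de y\,.
\end{equation}

\begin{lemma}\label{lemcons}
If $u$ is weakly $s$-harmonic in $\Omega$, then
$$\int_{\R^{n+1}_+}z^a\,(U\wedge\nabla U)\cdot\nabla\Psi\,\de\bx=0\qquad\forall\,\Psi\in C^\infty_c\big(\Omega\times[0,\infty)\big)\,.$$
\end{lemma}

\begin{proof}
As $|\de_su|^2\in L^1(\Omega)$, mollification shows that \eqref{EL} can be tested with bounded $H^s$ functions compactly supported in $\Omega$. By \eqref{DtN},
$$\boldsymbol{\delta}_s\int_{\R^{n+1}_+} z^a\nabla U^j\cdot\nabla(U^i\Psi)\,\de\bx=\int_\Omega|\de_su|^2u^ju^i\,\Psi(x,0)\,\de x\,.$$
Subtract the same identity with $i$ and $j$ exchanged.
\end{proof}

\subsection{Inner variations, monotonicity, and symmetries}
Let $x_0\in\Omega$, $0<r<\dist(x_0,\Omega^c)$, and let $V$ be a linear subspace of $\R^n$. Writing $\nabla_V$ for the gradient along $V$, we introduce the scale invariant quantities
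\begin{align*}
\bT(x_0,r)&:=r^{2s-n}\,\bE\big(U,B_r^+(x_0)\big)\,,\\
\bR(x_0,r)&:=r^{2s-n-2}\int_{B_r^+(x_0)}z^a|(\bx-x_0)\cdot\nabla U|^2\,\de\bx\,,\\
\bA(x_0,r,V)&:=\bR(x_0,r)+r^{2s-n}\int_{B_r^+(x_0)}z^a|\nabla_VU|^2\,\de\bx\,.
\end{align*}
The last one measures how far $U$ is from being $0$-homogeneous about $x_0$ and invariant along $V$.

\begin{proposition}\label{propinner}
Assume that $u$ is stationary in $\Omega$.
\begin{enumerate}
\item[(i)] The function $r\mapsto\bT(x_0,r)$ is nondecreasing, and
\begin{equation}\label{radial}
\lim_{r\to0}\bR(x_0,r)=0\,,\qquad\int_0^r\bR(x_0,\rho)\,\frac{\de\rho}{\rho}\leq\bT(x_0,r)\,.
\end{equation}
\item[(ii)] Suppose that $\overline D_1\subset\Omega$. Let $k:=\dim V$, and let $\by$ be the orthogonal projection of $\bx$ on $V^\perp\subset\R^{n+1}$. Then
\begin{equation}\label{key}
\int_{B_1^+}z^a\Big((k+2s-n)(1-|\bx|^2)+|\by|^2\Big)|\nabla U|^2\,\de\bx\leq4\bA(0,1,V)\,.
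\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $x_0=0$. For $\eta\in C^\infty_c(\Omega\times\R)$, the field $X:=\eta\,\by$ has last component $\eta z$. Its flow $\phi_t$ therefore preserves $\R^n$ and $\R^{n+1}_+$. By \eqref{compare} and stationarity, $\bE(U\circ\phi_{-t},G)-\bE(U,G)\geq o(t)$ as $t\to0$. A change of variables shows that the left-hand side is differentiable at $t=0$, with derivative
$$\int_G z^a\Big(({\rm div}X+a\eta)|\nabla U|^2-2\sum_{i,j=1}^{n+1}(\partial_iU\cdot\partial_jU)\,\partial_jX_i\Big)\,\de\bx\,.$$
This derivative must vanish, that is,
\begin{multline}\label{stress}
\int_G z^a\big((k+2s-n)\eta-\by\cdot\nabla\eta\big)|\nabla U|^2\,\de\bx\\
=2\int_G z^a\Big(\eta|\nabla_VU|^2-(\by\cdot\nabla U)\cdot(\nabla\eta\cdot\nabla U)\Big)\,\de\bx\,.
\end{multline}
By mollification, \eqref{stress} holds for compactly supported Lipschitz functions $\eta$.

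Take $V=\{0\}$ and radial functions $\eta$ tending to the indicator of $\{|\bx|<r\}$. For a.e. $r$ we get $\partial_r\bT(0,r)=2r^{2s-n-2}\int_{\{|\bx|=r,\,z>0\}}z^a|\bx\cdot\nabla U|^2\,\de\mathcal H^n$. Hence $\bT(0,\cdot)$ is nondecreasing, and
$$\int_{B_r^+}z^a\frac{|\bx\cdot\nabla U|^2}{|\bx|^{n+2-2s}}\,\de\bx\leq\frac12\bT(0,r)\,.$$
This integral tends to $0$ with $r$. It bounds $\bR(0,r)$, and by Fubini's theorem it also bounds $\int_0^r\bR(0,\rho)\,\de\rho/\rho$. This proves (i).

For (ii), take $\eta=(1-|\bx|^2)_+$. In $B_1^+$ we have $-\by\cdot\nabla\eta=2|\by|^2$, while
$$-2(\by\cdot\nabla U)\cdot(\nabla\eta\cdot\nabla U)=4(\by\cdot\nabla U)\cdot(\bx\cdot\nabla U)\leq|\by|^2|\nabla U|^2+4|\bx\cdot\nabla U|^2\,.$$
Inserting this in \eqref{stress} gives \eqref{key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{H\"older regularity under a smallness condition}
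%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the epsilon-regularity theorem. We state it under a pointwise assumption on $U$, which covers both continuous maps and stationary maps of small energy. We fix the exponents
$$\kappa:=\min(s,1-s)=\frac{1-|a|}{2}\,,\qquad\alpha:=s+\frac\kappa2\in(s,1)\,.$$

\begin{theorem}\label{thmeps}
There is $\eps_0=\eps_0(n,s,d)>0$ with the following property. If $u$ is weakly $s$-harmonic in $\Omega$, $\overline D_{4r}(x_0)\subset\Omega$, and
\begin{equation}\label{small}
1-|U|^2+z|\nabla U|\leq\eps_0\quad\text{in }Q_{4r}(x_0)\,,
\end{equation}
then
$$r^{2\alpha}[U]^2_{C^{0,\alpha}(Q_r(x_0))}\leq Cr^{2s-n}\,\bE\big(U,Q_{4r}(x_0)\big)\,.$$
In particular, $u\in C^{0,\alpha}(D_r(x_0))$.
\end{theorem}

\begin{corollary}\label{coreps}
There is $\eps_1=\eps_1(n,s,d)>0$ such that the following holds for every weakly $s$-harmonic map $u$ in $\Omega$ and every $x_0\in\Omega$.
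\begin{enumerate}
\item[(i)] If $u$ is continuous at $x_0$, then $u$ is $C^{0,\alpha}$ near $x_0$.
\item[(ii)] Assume that $u$ is stationary, or that $n\leq2s$. If $\overline D_R(x_0)\subset\Omega$ and $\bT(x_0,R)\leq\eps_1$, then $u$ is $C^{0,\alpha}$ near $x_0$, and the oscillation of $U$ on $Q_{R/32}(x_0)$ is at most $C\sqrt{\bT(x_0,R)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $P_z*|u-u(x_0)|(x)\to0$ as $(x,z)\to(x_0,0)$. Thus $|U|\to1$, and $z|\nabla U|\to0$ by \eqref{gradpoisson}. So \eqref{small} holds for small $r$.

(ii) We may assume that $x_0=0$ and $R=32$. Set $e:=\bT(0,32)$. The functions $\bT(x,\cdot)$ are nondecreasing, trivially so if $n\leq2s$. Since $Q_r(x)\subset B^+_{2r}(x)$, we get
$$r^{2s-n}\bE\big(U,Q_r(x)\big)\leq C\bT(x,16)\leq Ce\qquad\text{for }x\in D_{16}\,,\ r\leq8\,.$$
By \eqref{gradint}, $z|\nabla U|\leq C\sqrt e$ in $D_{16}\times(0,4)$. Let $(x,z)\in Q_4$. For a.e. $y\in D_z(x)$,
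$$1-|U(x,z)|\leq|U(x,z)-U(y,z)|+|U(y,z)-u(y)|\leq C\sqrt e+\int_0^z|\partial_zU(y,t)|\,\de t\,.$$
By the Cauchy--Schwarz inequality, the average in $y$ of the last term is at most $C\big(z^{2s-n}\bE(U,Q_z(x))\big)^{1/2}\leq C\sqrt e$. Hence \eqref{small} holds in $Q_4$ if $\eps_1$ is small, and Theorem \ref{thmeps} applies with $r=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmeps}}
The next lemma is our substitute for the div-curl lemma. It uses no equation for $U$.

\begin{lemma}\label{lemphase}
Assume that $\overline D_1\subset\Omega$ and $z|\nabla U|\leq\eps$ in $Q_1$. Then there is $\vartheta\in H^1_a(Q_1;\R^{d(d-1)/2})$ such that
$$\int_{Q_1}z^a|U\wedge\nabla U-\nabla\vartheta|^2\,\de\bx\leq C\eps^2\,\bE(U,Q_1)\,.$$
\end{lemma}

\begin{proof}
We use Hardy's inequality in the following form: for $t\in(1/2,1)$ and $f$ of class $C^1$ on $(0,1)$,
\begin{equation}\label{hardy}
\int_0^1z^a|f|^2\,\de z\leq C|f(t)|^2+C\int_0^1z^a|zf'|^2\,\de z\,.
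\end{equation}
No condition at $z=0$ is needed, because $a>-1$. Indeed, the bound on $(t,1)$ is clear. For $0<\sigma<t$, an integration by parts gives
$$(1+a)\int_\sigma^tz^a|f|^2\,\de z\leq|f(t)|^2+2\int_\sigma^tz^a|f||zf'|\,\de z\,,$$
and one concludes by Young's inequality, letting $\sigma\to0$.

Choose $t\in(1/2,1)$ such that $\int_{D_1}|\nabla U(x,t)|^2\,\de x\leq C\bE(U,Q_1)$. With $c:=U(0,t)$, we have $|U(\cdot,t)-c|\leq2\eps$ in $D_1$. Define
$$\vartheta(x,z):=c\wedge U(x,t)+\int_t^z(U\wedge\partial_zU)(x,\tau)\,\de\tau\,,\qquad F:=U\wedge\nabla U-\nabla\vartheta\,.$$
Both are smooth in $Q_1$. The vertical component of $F$ is zero. For $i\leq n$,
\begin{gather*}
F_i(x,t)=\big(U(x,t)-c\big)\wedge\partial_iU(x,t)\,,\\
\partial_zF_i=\partial_z(U\wedge\partial_iU)-\partial_i(U\wedge\partial_zU)=2\,\partial_zU\wedge\partial_iU\,.
\end{gather*}
Therefore $|F(x,t)|\leq2\eps|\nabla U(x,t)|$ and $|z\partial_zF|\leq2\eps|\nabla U|$. Applying \eqref{hardy} to $F(x,\cdot)$ and integrating over $D_1$ proves the estimate. In particular $\bE(\vartheta,Q_1)<\infty$, and \eqref{hardy} applied to $\vartheta$ shows that $\vartheta\in H^1_a(Q_1)$.
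\end{proof}

\begin{proposition}\label{propdecay}
Let $u$ be weakly $s$-harmonic in $\Omega\supset\overline D_1$. If $1-|U|^2+z|\nabla U|\leq\eps\leq1/2$ in $Q_1$, then
$$\bE(U,Q_\theta)\leq C_*\big(\theta^{n+2\kappa}+\eps\big)\,\bE(U,Q_1)\qquad\forall\,\theta\in(0,1)\,,$$
for a constant $C_*=C_*(n,s,d)$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(Q_1,z^a\de\bx)$, and $E:=\bE(U,Q_1)$.
\vskip3pt

\noindent{\it Step 1: the current.} Take $\vartheta$ from Lemma \ref{lemphase}. Let $h_1$ minimize $\bE(\cdot,Q_1)$ among maps equal to $\vartheta$ on $\partial Q_1\cap\{z>0\}$. It solves ${\rm div}(z^a\nabla h_1)=0$ with the homogeneous Neumann condition on $D_1$. The field $\nabla(\vartheta-h_1)$ is orthogonal to $\nabla h_1$ by minimality, and to $U\wedge\nabla U$ by Lemma \ref{lemcons} and density. By Pythagoras' theorem,
\begin{equation}\label{approx1}
\|U\wedge\nabla U-\nabla h_1\|^2\leq\|U\wedge\nabla U-\nabla\vartheta\|^2\leq C\eps^2E\,.
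\end{equation}

\noindent{\it Step 2: the modulus.} The function $g:=1-|U|^2$ takes values in $[0,\eps]$, has zero trace on $D_1$, and solves $-{\rm div}(z^a\nabla g)=2z^a|\nabla U|^2$ in $Q_1$. Let $h_2$ minimize $\bE(\cdot,Q_1)$ among functions equal to $g$ on all of $\partial Q_1$. By truncation, $0\leq h_2\leq\eps$. We test the equations of $g$ and $h_2$ with the bounded function $g-h_2$, which vanishes on $\partial Q_1$, and obtain
\begin{equation}\label{approx2}
\|\nabla g-\nabla h_2\|^2=2\int_{Q_1}z^a|\nabla U|^2(g-h_2)\,\de\bx\leq2\eps E\,.
\end{equation}

\noindent{\it Step 3.} By \eqref{lagrange} and $1/2\leq|U|^2\leq1$,
$$\tfrac12|\nabla U|^2\leq|U\wedge\nabla U|^2+\tfrac14|\nabla g|^2\leq|\nabla U|^2\,.$$
Together with \eqref{approx1} and \eqref{approx2}, this gives $\bE(h_i,Q_1)\leq CE$ for $i=1,2$, and
$$\bE(U,Q_\theta)\leq C\big(\bE(h_1,Q_\theta)+\bE(h_2,Q_\theta)+\eps E\big)\,.$$
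The linear estimate of Lemma \ref{lemlinear} yields $\bE(h_i,Q_\theta)\leq C\theta^{n+2\kappa}E$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmeps}]
We may assume that $x_0=0$ and $r=1$. Fix $\theta\in(0,1)$ with $C_*\theta^\kappa\leq1/2$, and then $\eps_0\leq1/2$ with $C_*\eps_0\leq\theta^{n+\kappa}/2$. Condition \eqref{small} is scale invariant, so Proposition \ref{propdecay} gives
$$\bE\big(U,Q_{\theta\rho}(x)\big)\leq\theta^{n+\kappa}\,\bE\big(U,Q_\rho(x)\big)\qquad\text{for }x\in D_1\,,\ \rho\leq3\,.$$
By iteration, $\bE(U,Q_\rho(x))\leq C\rho^{n+\kappa}\bE(U,Q_4)$ for the same $x$ and $\rho$. Now \eqref{gradint} yields
$$|\nabla U(x,z)|\leq Cz^{\alpha-1}\sqrt{\bE(U,Q_4)}\qquad\text{in }D_1\times(0,3/2)\,.$$
Given two points of $Q_1$ at distance $\ell$, we move both upward by $\ell/6$ and join the new points by a segment. Integrating the gradient bound along this path gives the H\"older estimate.
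\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From H\"older continuity to smoothness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take advantage of the inequality $\alpha>s$. For a noninteger $\beta>0$, we write $C^\beta$ for the usual H\"older space of that order. We use interior Schauder regularity in the following weak form (see \cite[Section 2]{Sil} and \cite[Section 2]{RS}): {\sl if $v\in L^\infty(\R^n)$ and the distribution $(-\Delta)^sv$ belongs to $C^\mu_{\rm loc}(\Omega)$, then $v\in C^\beta_{\rm loc}(\Omega)$ for every $\beta<\mu+2s$.}

\begin{theorem}\label{thmsmooth}
If $u$ is weakly $s$-harmonic in $\Omega$ and $u\in C^\beta_{\rm loc}(\Omega)$ for some $\beta>s$, then $u\in C^\infty(\Omega)$.
\end{theorem}

\begin{proof}
Suppose that $\beta_*:=\sup\{\beta:u\in C^\beta_{\rm loc}(\Omega)\}$ is finite. Fix $\nu$ with $s<\nu<\min(1,2s,\beta_*)$. We claim that $|\de_su|^2u\in C^\mu_{\rm loc}(\Omega)$ whenever $0<\mu<\beta_*-\nu$ and neither $\mu$ nor $\mu+\nu$ is an integer. By \eqref{EL} and Schauder regularity, the claim implies $\beta_*\geq\beta_*-\nu+2s$, a contradiction. Constants in this proof may depend on $\mu$ and $\nu$.
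\vskip3pt

\noindent{\it Step 1.} Since $\nu>s$, the trilinear form
$$T(f,g,h):=h(0)\int_{\R^n}\frac{(f(y)-f(0))\cdot(g(y)-g(0))}{|y|^{n+2s}}\,\de y$$
is bounded on the Banach space $C^\nu(\R^n;\R^d)$ of bounded H\"older maps. Let $v\in C^{\nu+\mu}(\R^n;\R^d)$ have compact support, and write $\tau_xv:=v(x+\cdot)$. We show that $x\mapsto\tau_xv$ is of class $C^\mu$ with values in $C^\nu(\R^n;\R^d)$. It then follows that $x\mapsto T(\tau_xv,\tau_xv,\tau_xv)$ is of class $C^\mu$.

Let $\theta\in(0,1)$ be the fractional part of $\mu$. It suffices to apply the inequality
\begin{equation}\label{transl}
\|\tau_xw-w\|_{C^\nu}\leq C|x|^\theta\|w\|_{C^{\nu+\theta}}
\end{equation}
to the derivatives $w$ of $v$ of order at most $\lfloor\mu\rfloor$. To check \eqref{transl}, assume $\|w\|_{C^{\nu+\theta}}=1$, and let $m\leq M$ be the two numbers $|x|,|y|$. The second difference $|(\tau_x-1)(\tau_y-1)w|$ is at most $Cm^{\nu+\theta}$ if $\nu+\theta<1$, and at most $CmM^{\nu+\theta-1}$ if $\nu+\theta>1$. Both are bounded by $C|x|^\theta|y|^\nu$.
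\vskip3pt

\noindent{\it Step 2.} Let $\omega\Subset\Omega$ be open, take $\zeta\in\mathscr{D}(\Omega)$ equal to $1$ in $\omega$, and set $v:=\zeta u$. For $x\in\omega$,
$$|u(x)-u(y)|^2=|v(x)-v(y)|^2+\big(1-\zeta^2(y)\big)-2\big(1-\zeta(y)\big)u(y)\cdot u(x)\,.$$
The last two terms vanish for $y\in\omega$. Hence, in $\omega$,
$$|\de_su|^2(x)\,u(x)=\frac{\gamma_{n,s}}{2}\,T(\tau_xv,\tau_xv,\tau_xv)+\big(b_0(x)+b_1(x)\cdot u(x)\big)u(x)$$
with $b_0$ and $b_1$ smooth in $\omega$. The claim now follows from Step 1.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The singular set of stationary and minimizing maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to estimate the singular set. Until Subsection \ref{subsecfinal}, we assume that $n>2s$ and that $u$ is weakly $s$-harmonic and stationary in $\Omega$. By Corollary \ref{coreps},
\begin{equation}\label{lower}
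\bT(x_0,r)>\eps_1\qquad\text{for all }x_0\in\sing(u)\text{ and }0<r<\dist(x_0,\Omega^c)\,.
\end{equation}
Given $k\in\{0,\ldots,n\}$, we say that $u$ has property $({\rm S}_k)$ if there is $\eps_2>0$ such that
$$\bA(x_0,r,V)\geq\eps_2$$
for all $x_0$ and $r$ as in \eqref{lower} and all $k$-dimensional subspaces $V\subset\R^n$. The dimension bounds result from the next two propositions.

\begin{proposition}\label{propcover}
Assume that $u$ has property $({\rm S}_k)$. Then $\sing(u)$ is empty if $k=0$, locally finite in $\Omega$ if $k=1$, and of Hausdorff dimension at most $k-1$ if $k\geq2$.
\end{proposition}

\begin{proposition}\label{propsym}
Property $({\rm S}_k)$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $k>n-2s$;
\item[(ii)] $k=n-1$, $s=1/2$, and $u$ is minimizing;
\item[(iii)] $k=n-1$, $s<1/2$, and $u$ is minimizing.
\end{enumerate}
\end{proposition}

\subsection{The covering argument}

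\begin{proof}[Proof of Proposition \ref{propcover}]
The case $k=0$ is immediate from \eqref{radial}. For the other cases, we use the identity $(p-q)\cdot\nabla U=(\bx-q)\cdot\nabla U-(\bx-p)\cdot\nabla U$. When $B^+_\rho(p)\subset B_R^+(q)$ and $\overline D_R(q)\subset\Omega$, it gives
\begin{equation}\label{split}
\rho^{2s-n}\int_{B_\rho^+(p)}z^a|(p-q)\cdot\nabla U|^2\,\de\bx\leq2\rho^2\,\bR(p,\rho)+2R^2\Big(\frac R\rho\Big)^{n-2s}\bR(q,R)\,.
\end{equation}

\noindent{\it Case $k=1$.} Suppose that singular points $p_j\neq q$ converge to $q\in\Omega$, and set $r_j:=|p_j-q|$. By monotonicity, $\bT(p_j,r_j)\leq\Lambda$ for some $\Lambda$ and all large $j$. Given $\tau\in(0,1)$, \eqref{radial} provides $\rho_j\in(\tau r_j,r_j)$ with $\bR(p_j,\rho_j)\leq\Lambda/|\log\tau|$. Let $V_j$ be the line spanned by $p_j-q$. By \eqref{split} with $R=2r_j$,
$$\eps_2\leq\bA(p_j,\rho_j,V_j)\leq\frac{3\Lambda}{|\log\tau|}+8\Big(\frac2\tau\Big)^{n-2s}\bR(q,2r_j)\,.$$
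Letting $j\to\infty$ and then $\tau\to0$ gives a contradiction.
\vskip3pt

\noindent{\it Case $k\geq2$.} Fix $\tau\in(0,1)$, and let $\delta>0$ be chosen below. By \eqref{radial}, $\sing(u)$ is the union over $m\geq1$ of the sets
$$\Sigma_m:=\big\{p\in\sing(u):\dist(p,\Omega^c)>2/m\,,\ \bR(p,r)\leq\delta\text{ for all }r\leq2/m\big\}\,.$$
Let $p\in\Sigma_m$ and $r\leq1/m$. We claim that $\Sigma_m\cap D_r(p)$ lies within distance $\tau r$ of an affine subspace of dimension at most $k-1$. Otherwise we can pick $q_1,\ldots,q_k$ in this set, each $q_i$ at distance at least $\tau r$ from the affine span of $p,q_1,\ldots,q_{i-1}$. The vectors $p-q_i$ span a $k$-dimensional space $V$, and $|\nabla_VU|^2\leq C_\tau r^{-2}\sum_i|(p-q_i)\cdot\nabla U|^2$ with $C_\tau$ depending also on $\tau$. By \eqref{split} with $\rho=r$ and $R=2r$, we get $\eps_2\leq\bA(p,r,V)\leq C_\tau\delta$. This is false for $\delta$ small in terms of $\tau$ and $\eps_2$, which proves the claim.

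Taking a maximal $\tau r$-separated subset, we can thus cover $\Sigma_m\cap D_r(p)$ by at most $C\tau^{1-k}$ balls of radius $\tau r$ centered in $\Sigma_m$, with $C=C(n)$. After $j$ iterations, it is covered by $(C\tau^{1-k})^j$ balls of radius $\tau^jr$. Given $t>k-1$, we choose $\tau$ at the outset so that $C\tau^{1-k+t}<1$. Then $\mathcal H^t(\Sigma_m)=0$ for every $m$, whence $\mathcal H^t(\sing(u))=0$.
\end{proof}

\subsection{Almost symmetric maps are regular}
In proving Proposition \ref{propsym}, we may translate, rotate, and rescale. We thus take $x_0=0\in\sing(u)$ and give $r$ a convenient value. The constant $\eps_2$ will depend only on $n$, $s$, and $d$. When $k=n-1$, we write $x=(x_1,x')$ and take $V=\{x_1=0\}$.

\begin{proof}[Proof of Proposition \ref{propsym}, case {\rm(i)}]
Take $r=1$. Since $k+2s-n>0$, inequalities \eqref{lower} and \eqref{key} give $\eps_1<\bT(0,1/2)\leq C\bA(0,1,V)$.
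\end{proof}

In case (ii), inequality \eqref{key} only says that the energy sits near $V$. We remove it by shrinking the two-dimensional slices normal to $V$, which leaves their Dirichlet energy unchanged until they disappear.

\begin{proof}[Proof of Proposition \ref{propsym}, case {\rm(ii)}]
Here $a=0$ and $n\geq2$. We write $\bx=(\by,x')$ with $\by=(x_1,z)$. Take $r=10$, and suppose that $\delta:=\bA(0,10,V)$ is small. By \eqref{key}, rescaled,
\begin{equation}\label{offaxis}
\int_{B_{10}^+}\big(|\by|^2|\nabla U|^2+|\nabla_{x'}U|^2\big)\,\de\bx\leq C\delta\,.
\end{equation}
We shall prove that $\bE(U,B_1^+)\leq C\delta$. In view of \eqref{lower}, this bounds $\delta$ from below.
\vskip3pt

\noindent{\it Step 1.} Consider the shell $S:=\{1<|\by|<3,\ |x'|<4\}$ and its upper half $S^+$, which is connected. By \eqref{offaxis}, the energy of $U$ within distance $1/2$ of $S^+$ is at most $C\delta$. We apply Corollary \ref{coreps}(ii) with $R=1/2$ at the points of $\overline S\cap\{z=0\}$, and the interior estimate for harmonic functions at the other points of $\overline{S^+}$. A finite covering shows that $|U-c|\leq C\sqrt\delta\leq1/2$ in $S^+$ for some $c\in\Sp$.

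For $|p-c|\leq1/2$ and $t\in[0,1]$, set
$$\Pi(p,t):=\big((1-t)|p|+t\big)\frac{(1-t)p+tc}{|(1-t)p+tc|}\,.$$
This smooth map satisfies $\Pi(p,0)=p$ and $\Pi(p,1)=\Pi(c,t)=c$, and $|\Pi(p,t)|=1$ when $|p|=1$. Fix $\chi\in C_c^\infty(S;[0,1])$ equal to $1$ on $\{|\by|=2,\ |x'|\leq3\}$. Let $\widetilde U:=\Pi(U,\chi)$ in $S^+$, and $\widetilde U:=U$ elsewhere. In $S^+$ we have $|\nabla\widetilde U|\leq C(|\nabla U|+|U-c|)$, so that $\bE(\widetilde U,S^+)\leq C\delta$. Consequently, $\widetilde U$ satisfies \eqref{offaxis} as well, and
\begin{equation}\label{Utilde}
\bE(\widetilde U,B_{10}^+)\leq\bE(U,B_{10}^+)+C\delta\,.
\end{equation}
Moreover, $\widetilde U$ has an $\Sp$-valued trace and equals $c$ on $\{|\by|=2,\ |x'|\leq3\}$.
\vskip3pt

\noindent{\it Step 2.} Let $Z:=\{z>0,\ |\by|<2,\ |x'|<3\}$ and $\lambda(x'):=\min\{(|x'|-1)_+,1\}$. Define $W:=\widetilde U$ outside $Z$, and in $Z$,
$$W(\by,x'):=\begin{cases}\widetilde U\big(\by/\lambda(x'),x'\big)&\text{if }|\by|<2\lambda(x')\,,\\ c&\text{otherwise}\,.\end{cases}$$
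The pieces match, and $W$ is locally Lipschitz in the open half space, where $\by\neq0$. Changing variables in each two-dimensional slice and using \eqref{offaxis} for $\widetilde U$, we find
\begin{align*}
\bE(W,Z)&=\int_{Z\cap\{|x'|>1\}}\Big(|\nabla_{\by}\widetilde U|^2+\big|\lambda\nabla_{x'}\widetilde U-\nabla\lambda\otimes(\by\cdot\nabla_{\by}\widetilde U)\big|^2\Big)\,\de\bx\\
&\leq\bE\big(\widetilde U,Z\cap\{|x'|>1\}\big)+C\delta\,.
\end{align*}
The omitted part of $Z$ contains $B_1^+$, where $\widetilde U=U$. With \eqref{Utilde}, this gives
$$\bE(W,B_{10}^+)\leq\bE(U,B_{10}^+)-\bE(U,B_1^+)+C\delta\,.$$
Now $W-U$ is a test map supported in $\{|\bx|\leq5\}$, and the trace of $W$ is $\Sp$-valued. By \eqref{compare} and the minimality of $u$, we have $\bE(W,B_{10}^+)\geq\bE(U,B_{10}^+)$. Hence $\bE(U,B_1^+)\leq C\delta$.
\end{proof}

In case (iii), a jump across $V$ has finite energy, and we first have to rule it out.

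\begin{lemma}\label{lemjump}
Let $s<1/2$, $c_\pm\in\Sp$, and $w(x):=c_\pm$ for $\pm x_1>0$. If $w$ is minimizing in every ball, then $c_+=c_-$.
\end{lemma}

\begin{proof}
For $p,q\in\Sp$, let $\psi_{p,q}:\R\to\Sp$ take the values $c_-,p,q,c_+$ on the intervals $(-\infty,-1)$, $(-1,0)$, $(0,1)$, $(1,\infty)$, respectively. Let $J(p,q)$ be its one-dimensional energy in $(-1,1)$. Note that $w(x)=\psi(x_1)$ with $\psi:=\psi_{c_-,c_+}$.
\vskip3pt

\noindent{\it Step 1: $J$ is minimal at $(c_-,c_+)$.} This is clear if $n=1$. If $n\geq2$, let $v(x):=\psi_{p,q}(x_1)$ for $|x'|<R$, and $v:=w$ elsewhere. The bounded functions
$$|v(x)-v(y)|^2-|w(x)-w(y)|^2$$
and
$$\mathbf 1_{\{|x'|<R\}}\Big(|\psi_{p,q}(x_1)-\psi_{p,q}(y_1)|^2-|\psi(x_1)-\psi(y_1)|^2\Big)$$
agree unless exactly one of $|x'|,|y'|$ is less than $R$ and $\min(|x_1|,|y_1|)<1$. The integral of $|x-y|^{-n-2s}$ over this exceptional set is at most
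$$C\iint_{\{|x'|<R<|y'|\}}\frac{\de x'\de y'}{|x'-y'|^{n-1+2s}}=CR^{n-1-2s}\,.$$
We integrate both functions against $|x-y|^{-n-2s}$, the second one first in $y'$. The minimality of $w$ gives
$$0\leq R^{n-1}\big(J(p,q)-J(c_-,c_+)\big)+CR^{n-1-2s}\,,$$
and we let $R\to\infty$.
\vskip3pt

\noindent{\it Step 2.} The integral of $|x_1-y_1|^{-1-2s}$ over $(-\infty,0)\times(0,t)$ is a constant times $t^{1-2s}$. By additivity, this determines all interactions between our four intervals that enter $J$. With $m:=2^{1-2s}\in(1,2)$, we obtain $J=C_1-C_2L$, where $C_2>0$ and
$$L(p,q):=c_-\cdot p+c_+\cdot q+(m-1)(c_+\cdot p+c_-\cdot q)+(2-m)\,p\cdot q\,.$$
Suppose that $c_+\neq c_-$. Up to an additive constant, $L(c_-,q)=(c_++c_-)\cdot q$. Since this is maximal at $q=c_+$, the vector $c_++c_-$ is a multiple of $c_+$, and so $c_-=-c_+$. But then $(c_-,q)$ maximizes $L$ for {\sl every} $q\in\Sp$. Choose $q\perp c_-$. Then $L(p,q)=(2-m)(c_-+q)\cdot p$, which is not maximal at $p=c_-$. This is a contradiction.
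\end{proof}

\begin{proof}[Proof of Proposition \ref{propsym}, case {\rm(iii)}]
Suppose that no $\eps_2$ works. Then there are maps $u_j$, each minimizing in a neighborhood of $\overline D_1$ and singular at $0$, whose extensions satisfy
\begin{equation}\label{almostsym}
\int_{B_1^+}z^a\big(|\bx\cdot\nabla U_j|^2+|\nabla_{x'}U_j|^2\big)\,\de\bx\longrightarrow0\,.
\end{equation}
As $s<1/2$, the kernel $|x-y|^{-n-2s}$ is integrable on $D_1\times D_1^c$. We may therefore replace $u_j$ in $D_1$ by any map in $H^s(D_1;\Sp)$ and obtain a competitor. A constant map gives $\cE(u_j,D_1)\leq C$. Along a subsequence, $u_j\to w$ weakly* in $L^\infty(\R^n)$ and strongly in $L^2(D_1)$. In particular $|w|=1$ in $D_1$, and $\nabla U_j\to\nabla w^{\rm e}$ pointwise.

By \eqref{almostsym} and Fatou's lemma, $\bx\cdot\nabla w^{\rm e}$ and $\nabla_{x'}w^{\rm e}$ vanish in $B_1^+$. Since $w^{\rm e}$ is real analytic, they vanish in $\R^{n+1}_+$, and $w^{\rm e}$ is a function of $x_1/z$. Letting $z\downarrow0$, we see that $w=c_\pm$ on $\{\pm x_1>0\}$ for two constants $c_\pm$, which must be unit vectors. Thus $|w|=1$ a.e. in $\R^n$. Hence $u_j\to w$ in $L^2_{\rm loc}(\R^n)$, and a.e. along a further subsequence.

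Let $v\in\widehat H^s(D_1;\Sp)$ agree with $w$ outside $D_1$. We compare $u_j$ with the map equal to $v$ in $D_1$ and to $u_j$ elsewhere. Fatou's lemma and dominated convergence yield
$$\cE(w,D_1)\leq\limsup_{j\to\infty}\cE(u_j,D_1)\leq\cE(v,D_1)\,.$$
So $w$ is minimizing in $D_1$, and by homogeneity in every ball. By Lemma \ref{lemjump}, $w$ is constant. The choice $v=w$ now gives $\cE(u_j,D_1)\to0$. By \eqref{extbound}, $\bE(U_j,B_1^+)\to0$, which contradicts \eqref{lower}.
\end{proof}

\subsection{Proof of Theorems \ref{main1}, \ref{main2}, and \ref{main3}}\label{subsecfinal}
By Corollary \ref{coreps}(i) and Theorem \ref{thmsmooth}, applied in small balls, every weakly $s$-harmonic map is smooth in $\Omega\setminus\sing(u)$. Only the assertions on $\sing(u)$ are left.

\begin{proof}[Proof of Theorem \ref{main1}]
Since $n\leq2s$ and $U$ has finite energy over $\Omega$, we have $\bT(x_0,r)\to0$ as $r\to0$ for every $x_0\in\Omega$. By Corollary \ref{coreps}(ii), $\sing(u)=\emptyset$.
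\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{propsym}(i), property $({\rm S}_k)$ holds with $k=n-1$ if $s>1/2$, and with $k=n$ if $s<1/2$. Proposition \ref{propcover} gives (1) and (3).

Let $s=1/2$, and let $K\subset\sing(u)$ be compact. For small $r$, take a maximal $2r$-separated subset $\{p_1,\ldots,p_N\}$ of $K$. The balls $D_{2r}(p_i)$ cover $K$, and the half balls $B_r^+(p_i)$ are disjoint. By \eqref{lower},
$$\eps_1Nr^{n-1}\leq\bE\big(U,\Omega\times(0,r)\big)\longrightarrow0\quad\text{as }r\to0\,.$$
Hence $\mathcal H^{n-1}(K)=0$. Since $\sing(u)$ is relatively closed in $\Omega$, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Property $({\rm S}_{n-1})$ holds by case (i), (ii), or (iii) of Proposition \ref{propsym}, according as $s>1/2$, $s=1/2$, or $s<1/2$. We conclude by Proposition \ref{propcover}.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
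\section{A decay estimate for the linear equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove here the standard linear estimate used in Proposition \ref{propdecay}. One argument covers both boundary conditions.

\begin{lemma}\label{lemlinear}
Let $h\in H^1_a(Q_1)$ be a weak solution of ${\rm div}(z^a\nabla h)=0$ in $Q_1$, with either $h=0$ or $z^a\partial_zh=0$ on $D_1$. Then
$$\bE(h,Q_\theta)\leq C\theta^{n+1-|a|}\,\bE(h,Q_1)\qquad\forall\,\theta\in(0,1)\,.$$
\end{lemma}

\begin{proof}
We may assume that $\bE(h,Q_1)=1$ and $\theta\leq1/2$. Let $w$ solve the same homogeneous problem in $Q_r$, and let $\rho<r$. Testing with $\eta^2w$, for a cut-off $\eta$ vanishing near $\partial Q_r\cap\{z>0\}$, gives Caccioppoli's inequality
$$\bE(w,Q_\rho)\leq\frac{C}{(r-\rho)^2}\int_{Q_r}z^a|w|^2\,\de\bx\,.$$
The problem is invariant under translations in $x$, so we can apply this repeatedly to horizontal difference quotients. It follows that every horizontal derivative $\partial_x^\beta h$ with $1\leq|\beta|\leq n+2$ is bounded by $C$ in $H^1_a(Q_{3/4})$. Since $z^{-a}$ is integrable, it is also bounded in $W^{1,1}(Q_{3/4})$.

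The embeddings $W^{n,1}\subset L^\infty$ in the variable $x$ and $W^{1,1}\subset L^\infty$ in the variable $z$ now give $|\nabla_xh|+|\Delta_xh|\leq C$ in $Q_{3/4}$. By the equation,
$$|\partial_z(z^a\partial_zh)|=z^a|\Delta_xh|\leq Cz^a\quad\text{in }Q_{3/4}\,.$$
Interior estimates bound $\partial_zh$ on $D_{1/2}\times\{1/2\}$. Integrating downward from there, we get $|z^a\partial_zh|\leq C$ in $Q_{1/2}$. Therefore $z^a|\nabla h|^2\leq C(z^a+z^{-a})\leq Cz^{-|a|}$ in $Q_{1/2}$, and it remains to integrate over $Q_\theta$.
\end{proof}

\end{document}
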